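# Short proofs of the Schauenburg–Schneider theorems on Hopf–Galois extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schauenburg and Schneider proved that a faithfully flat Hopf–Galois extension, for a Hopf algebra with bijective antipode over a field, is equivariantly projective. We prove their general version, over any commutative ring, from two identities for an explicit pairing $A\otimes A\to B$. We also give a direct proof of their splitting criterion for entwining structures. One additional clause of that criterion, as stated in their arXiv text, is false. We give a counterexample and the exact condition under which the clause holds.

## 1. Statements and earlier work

Throughout, $k$ is a commutative ring, $\otimes=\otimes_k$, and $m$ denotes multiplication. We write $\Delta(c)=c_1\otimes c_2$ and $\delta(a)=a_0\otimes a_1$, omitting sums. Unless stated otherwise, the coaction on a tensor product is that of its last factor.

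Let $A$ be an algebra and a right comodule over a coalgebra $C$. Put
$$B=\{b\in A:\delta(ba)=b\,\delta(a)\text{ for all }a\in A\}.$$
For a comodule algebra over a Hopf algebra, this is $\{b:\delta(b)=b\otimes1\}$. The map
$$\beta_0:A\otimes A\to A\otimes C,\qquad x\otimes y\mapsto xy_0\otimes y_1,$$
factors as $\beta_0=\beta\pi$, where $\pi:A\otimes A\to A\otimes_BA$ is the projection. The extension $B\subset A$ is *Galois* if $\beta$ is bijective. We say that $A$ is:

- *relative injective* if $\delta:A\to A\otimes C$ has a colinear retraction;
- *equivariantly injective* if $\delta$ has a colinear, left $B$-linear retraction;
- *relative projective* as a left $B$-module if $m:B\otimes A\to A$ has a left $B$-linear section, and similarly on the right;
- *equivariantly projective* if $m:B\otimes A\to A$ has a colinear, left $B$-linear section.

The paper [SS] has two principal results. Its introduction singles out Theorem 5.6 as most notable, and it calls Theorem 2.2 a key result. We treat both, independently of each other. All references to [SS] are to the arXiv text of May 2004.

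### The theorems

**Theorem A** ([SS, Theorem 5.6]). *Let $H$ be a $k$-projective Hopf algebra with antipode $S$. Let $A$ be a right $H$-comodule algebra that is relative injective.*

1. *$A$ is equivariantly injective. It is equivariantly projective if and only if it is relative projective as a left $B$-module.*
2. *If $S$ is bijective and $\beta$ is surjective, then $A$ is equivariantly projective and $\beta$ is bijective.*

Theorem 5.6 of [SS] assumes in (2) that $\beta$ is bijective. That surjectivity suffices is Schneider's theorem [Sn, Theorem 3.5], which we also reprove.

**Corollary.** *Let $k$ be a field and $H$ a Hopf algebra with bijective antipode. Every $H$-Galois extension that is faithfully flat as a left or as a right $B$-module is equivariantly projective.*

For the second theorem, let $\psi:C\otimes A\to A\otimes C$ be linear. If $M$ is a right $A$-module, put $(v\otimes c)a=v\,\psi(c\otimes a)$ in $M\otimes C$. The map $\psi$ is an *entwining* if
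$$\psi(c\otimes aa')=\psi(c\otimes a)a',\qquad (A\otimes\Delta)\psi=(\psi\otimes C)(C\otimes\psi)(\Delta\otimes A),\tag{E}$$
and moreover $\psi(c\otimes1)=1\otimes c$ and $(A\otimes\varepsilon)\psi=\varepsilon\otimes A$. The algebra $A$ is an *entwined module* if $\delta(aa')=\delta(a)a'$. In that case put
$$(A\otimes A)^{\rm co}=\{z\in A\otimes A:\delta(z)=z1_0\otimes1_1\},$$
and let $j:A\otimes B\to(A\otimes A)^{\rm co}$ be the obvious map. Since $B$ is the kernel of $a\mapsto\delta(a)-a\delta(1)$, the map $j$ is bijective if $A$ is $k$-flat.

**Theorem B** ([SS, Theorem 2.2], corrected). *Let $\psi$ be an entwining for which $A$ is an entwined module. Consider the statements:*

- (1) *$\beta_0$ has a colinear section.*
- (2a) *$\beta$ is bijective.*
- (2b) *$A$ is relative projective as a right $B$-module.*

*Then:*

- (i) *(2a) and (2b) together imply (1).*
- (ii) *If $\psi$ and $j$ are bijective, then (1) implies (2a) and (2b).*
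- (iii) *If $\psi$ is bijective and (1) holds, then (2a) is equivalent to*
$$\pi(z)=m(z)\otimes_B1\quad\text{for all }z\in(A\otimes A)^{\rm co}.\tag{$*$}$$

Parts (i) and (ii) are exactly as in [SS]. In place of (iii), [SS] asserts that (1) implies (2a) whenever $\psi$ is bijective. **That assertion is false**, as Section 4 shows. It is the only assertion of Theorems 2.2 and 5.6 of [SS] that we do not prove.

### Earlier proofs

Building on Schauenburg [Sb], the proof of Theorem A(2) in [SS] has six stages.

1. Doi's theorem [D] that all Hopf modules are relative injective is applied to $\ker\beta_0$, giving a colinear section of $\beta_0$.
2. This section is replaced by a section of Hopf modules.
3. A contractible-equalizer argument shows that $j$ is bijective.
4. Theorem 2.2 gives relative projectivity on the right.
5. Passage to $A^{\rm op}$ gives it on the left.
6. An averaging argument makes the resulting section colinear.

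Ardizzoni, Böhm and Menini [ABM] extend the method of splitting $\beta_0$ to Hopf algebroids. The shortest related argument I know is the explicit formula of Beggs and Brzeziński [BB]. It requires a coseparable coalgebra over a field, so it does not give Theorem A or the Corollary.

The shortest proofs of Theorem B(ii) that I know are those of [SS], of Brzeziński [Br, Theorem 4.4] over a field, and of Brzeziński, Turner and Wrightson [BTW, Theorem 2.1]. They identify $\beta$ with a component of the counit of the induction–coinvariants adjunction. They then transfer bijectivity of that counit from $A\otimes A$ to a direct summand.

### What is new

The main simplification is in Theorem A. **Stages 1–5 are replaced by the two one-line identities (4) and (5) below.** The proof starts from an arbitrary linear lift of $h\mapsto1\otimes h$ and uses only the Hopf algebra and comodule algebra axioms. It needs neither Hopf modules nor Theorem B. The pairing takes its values in $B$ itself, so the coinvariants of a tensor product never have to be computed.

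The map $\varphi$ in that proof is Doi's [D], and the averaging step is that of [SS, Lemma 5.4]. Both are verified here. The resulting formula can be viewed as an analogue of the one in [BB], with an $A$-valued total integral in place of a scalar cointegral.

For Theorem B, whose known proofs are already short, the gain is smaller. A single endomorphism of $A\otimes A$ gives both conclusions, with no adjunction, counit or naturality argument. Its construction uses Doi's device of extending a colinear map $A$-linearly. The last step resembles the proof that a strong connection inverts $\beta$ (see [HKMZ]), but it uses only one-sided colinearity and no grouplike element.

The counterexample is new as far as I know. Its underlying threefold appears in [DHK].

## 2. Proof of Theorem A

**Part (1).** Let $r$ be a colinear retraction of $\delta$, and put $\gamma(h)=r(1\otimes h)$. Then $\gamma:H\to A$ is colinear and $\gamma(1)=1$. This is our only use of relative injectivity.

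Define $\varphi:A\otimes H\to A$ by
$$\varphi(a,h)=a_0\,\gamma(S(a_1)h).$$
This map is left $B$-linear, and
$$\varphi(a_0,a_1)=a_0\,\gamma(S(a_1)a_2)=a,\tag{1}$$
$$\delta\varphi(a,h)=a_0\,\gamma(S(a_3)h_1)\otimes a_1S(a_2)h_2=\varphi(a,h_1)\otimes h_2.\tag{2}$$
So $A$ is equivariantly injective.

If $t:A\to B\otimes A$ is a left $B$-linear section of $m$, put
$$s=(B\otimes\varphi)(t\otimes H)\delta.\tag{3}$$
All three factors are left $B$-linear and colinear, and $ms=\varphi(mt\otimes H)\delta=\varphi\delta=\mathrm{id}$. Thus relative projectivity implies equivariant projectivity. The converse is trivial.

**Part (2).** Define a pairing, left $B$-linear in its first argument, by
$$\langle a,u\rangle=\varphi(a,S^{-1}u_1)\,u_0\qquad(a,u\in A).$$
It takes values in $B$, because (2) gives
$$\delta\langle a,u\rangle=\varphi(a,S^{-1}u_3)\,u_0\otimes S^{-1}(u_2)u_1=\langle a,u\rangle\otimes1.\tag{4}$$

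Since $H$ is $k$-projective and $\beta_0$ is onto, there is a $k$-linear map $h\mapsto h^+\otimes h^-$ from $H$ to $A\otimes A$ with $\beta_0(h^+\otimes h^-)=1\otimes h$. Apply to this equation the map $\theta(a\otimes h)=a_0\otimes a_1S(h)$. Since $\theta(uv_0\otimes v_1)=u_0v\otimes u_1$, we obtain
$$(h^+)_0\,h^-\otimes(h^+)_1=1\otimes S(h).$$
By the definition of the pairing, it follows that
$$\langle a,h^+\rangle\,h^-=\varphi(a,h).\tag{5}$$

By (5) and (1), the left $B$-linear map
$$t:A\to B\otimes A,\qquad t(a)=\langle a_0,(a_1)^+\rangle\otimes(a_1)^-,$$
is a section of $m$. By part (1), $A$ is equivariantly projective. This completes the proof of [SS, Theorem 5.6].

For the injectivity of $\beta$, write $\langle a,u\rangle=a_0\,\omega(a_1,u)$, where $\omega(h,u)=\gamma(S(h)S^{-1}(u_1))u_0$. Use $y=mt(y)$ and move the coefficients in $B$ across the tensor sign:
$$x\otimes_By=x\langle y_0,(y_1)^+\rangle\otimes_B(y_1)^-=xy_0\,\omega(y_1,(y_2)^+)\otimes_B(y_2)^-.$$
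Hence $a\otimes h\mapsto a\,\omega(h_1,(h_2)^+)\otimes_B(h_2)^-$ is a left inverse of $\beta$. ∎

**Remark.** Written out, the equivariant section (3) is
$$\boxed{\,s(a)=\langle a_0,(a_1)^+\rangle\otimes\varphi\big((a_1)^-,a_2\big).\,}$$
Adding $\varepsilon(h)(1\otimes1-1^+\otimes1^-)$ to the lift arranges that $1^+\otimes1^-=1\otimes1$. Then $s(1)=1\otimes1$, so $s$ is a strong connection in the sense of [DGH].

**Proof of the Corollary.** We only need a colinear map $\gamma:H\to A$ with $\gamma(1)=1$. Its existence is standard (compare [Sn] and [T, A.2.1]), and we include the argument for completeness.

Suppose that $A$ is faithfully flat as a right $B$-module, and let $V$ be a finite-dimensional comodule. For any comodule $M$, the space $\operatorname{Hom}^H(V,M)$ is the kernel of a natural map $M\otimes V^*\to M\otimes H\otimes V^*$. Flatness and $\beta$ therefore give isomorphisms, natural in $V$,
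$$A\otimes_B\operatorname{Hom}^H(V,A)\cong\operatorname{Hom}^H(V,A\otimes_BA)\cong\operatorname{Hom}^H(V,A\otimes H)\cong\operatorname{Hom}_k(V,A).$$
By faithful flatness, $\operatorname{Hom}^H(-,A)$ is exact on finite-dimensional comodules.

If $A$ is faithfully flat on the left, argue in the same way with $\operatorname{Hom}^H(V,A)\otimes_BA$ and the map $\theta\beta:x\otimes_By\mapsto x_0y\otimes x_1$. This map is colinear for the coaction on the first factor. It is bijective because $\theta$ has inverse $a\otimes h\mapsto a_0\otimes S^{-1}(h)a_1$.

By Zorn's lemma, the unit map $k1\to A$ has a maximal colinear extension $\gamma:M\to A$ to a subcomodule $M\subset H$. If $M\ne H$, choose a finite-dimensional subcomodule $W\subset H$ not contained in $M$. By exactness, $\gamma|_{M\cap W}$ extends to $W$. Hence $\gamma$ extends to $M+W$, a contradiction. ∎

## 3. Proof of Theorem B

The map $\beta_0$ is right $A$-linear and colinear, and $(A\otimes\varepsilon)\beta_0=m$.

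**Part (i).** Let $s:A\to A\otimes B$ be a right $B$-linear section of $m$. Then $x\otimes_By\mapsto s(x)y$ is a colinear section of $\pi$. Composing it with $\beta^{-1}$ gives a colinear section of $\beta_0$.

**Parts (ii) and (iii).** Let $\sigma$ be a colinear section of $\beta_0$, and put $\ell(c)=\sigma(1\otimes c)$. Define
$$L(c\otimes a)=\ell(c)a,\qquad P=L\,\psi^{-1}\beta_0:A\otimes A\to A\otimes A.$$
Give $C\otimes A$ the coaction $c\otimes a\mapsto c_1\otimes\psi(c_2\otimes a)$. The axioms (E) say that $\psi$ is right $A$-linear and colinear. So is $L$, because $\delta(\ell(c)a)=\ell(c_1)\psi(c_2\otimes a)$. Hence so is $P$, and therefore
$$\delta P(x\otimes1)=P(x\otimes1_0)\otimes1_1=P(x\otimes1)1_0\otimes1_1.$$
Also $\beta_0L(c\otimes a)=(1\otimes c)a=\psi(c\otimes a)$. This gives $\beta_0P=\beta_0$, and so $mP=m$. Thus
$$P(x\otimes1)\in(A\otimes A)^{\rm co},\qquad mP(x\otimes1)=x.\tag{6}$$

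If $(*)$ holds, then (6) gives $\pi P(x\otimes y)=\pi(P(x\otimes1))\,y=x\otimes_By$. So
$$\ker\beta_0\subset\ker P\subset\ker\pi,$$
and the surjection $\beta$ is injective. Conversely, every $z\in(A\otimes A)^{\rm co}$ satisfies $\beta_0(z)=m(z)\delta(1)=\beta_0(m(z)\otimes1)$, so injectivity of $\beta$ implies $(*)$. This proves (iii).

Now let $j$ be bijective. Then $(*)$ holds because $a\otimes_Bb=ab\otimes_B1$ for $b\in B$, and (2a) follows. By (6), the map $x\mapsto j^{-1}P(x\otimes1)$ is a section of $m:A\otimes B\to A$. It is right $B$-linear because $P$ factors through $\pi$, so that
$$P(xb\otimes1)=P(x\otimes b)=P(x\otimes1)b.$$
This proves (ii). ∎

## 4. Condition $(*)$ cannot be omitted

This section is not used in the proofs above. The argument in [SS] for the unconditional implication (1)⇒(2a) presents $A\otimes A$ as the cokernel of a map between direct sums of copies of $A$. It then infers bijectivity of $M^{\rm co}\otimes_BA\to M$ for $M=A\otimes A$ from the case $M=A$. However, taking coinvariants need not preserve cokernels.

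**Proposition.** *Let $k=\mathbb Q[x,y]$, and let $H=k[T]$ with $T$ primitive. There is a commutative $H$-comodule algebra $A$ with $B=k$ such that $\beta_0=\beta$ has a colinear section but is not injective.*

Here the entwining $\psi(h\otimes a)=a_0\otimes ha_1$ is bijective, with inverse $a\otimes h\mapsto hS^{-1}(a_1)\otimes a_0$. So the Proposition refutes the clause in question. We use the threefold $X_1$ of [DHK, Introduction] and verify directly everything we need.

**Proof.** In the polynomial ring $\mathbb Q[x,t,u]$, put
$$y=xt,\qquad z=xu,\qquad p=t(1+yz),\qquad q=u(1+yz).$$
Let $k=\mathbb Q[x,y]$ and $A=k[z,p,q]$. The locally nilpotent derivation $D=\partial/\partial u$ kills $k$, and
$$Dz=x,\qquad Dp=y^2,\qquad Dq=1+2yz,\qquad xp=y(1+yz).$$
So $D$ preserves $A$. The map $\delta=\exp(TD):A\to A[T]=A\otimes H$ makes $A$ a comodule algebra with $B=\ker(D|_A)$.

*The coinvariants are $k$.* Clearly $k\subset B\subset\mathbb Q[x,t]\subset\mathbb Q[x^{\pm1},y]$. Put $w=(1+yz)/x$. Then $x,y,w$ are algebraically independent, and
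$$z=(xw-1)/y,\qquad p=yw,\qquad q=zw.$$
Thus $A\subset\mathbb Q[x,y^{\pm1},w]$, a ring on which $D$ acts as $y\,\partial/\partial w$. Hence
$$B\subset\mathbb Q[x^{\pm1},y]\cap\mathbb Q[x,y^{\pm1}]=k.$$

*The map $\beta_0$ splits.* In $A\otimes_kA$, put
$$\tau'=(1-y^2z^2)\otimes q-(1-yz)p\otimes z^2+z^2\otimes p.$$
Since $x$ and $y$ pass through the tensor sign,
$$(A\otimes D)\tau'=1\otimes1+2(1-yz)\big(y(1+yz)-xp\big)\otimes z=1\otimes1.$$
Let $\tau=\tau'-m(\tau')\otimes1$. Then $m(\tau)=0$, and $\delta(\tau)=\tau+T$ in $(A\otimes A)[T]$. Consequently $\beta_0(\tau)=T$.

Define an algebra map $\sigma:A[T]\to A\otimes A$ by $a\mapsto a\otimes1$ and $T\mapsto\tau$. Both coactions and $\beta_0$ are algebra maps. So colinearity of $\sigma$ and the identity $\beta_0\sigma=\mathrm{id}$ need only be checked on $A$ and on $T$, where they hold.

*The map $\beta_0$ is not injective.* Since $\delta(p)=p+y^2T$, the element
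$$\kappa=1\otimes p-p\otimes1-y^2\tau$$
lies in $\ker\beta_0$. For $i=0,1$, let $\chi_i:A\to\mathbb Q$ be evaluation at $(x,t,u)=(0,i,0)$. Both maps kill $x$ and $y$, so they agree on $k$. They therefore define a ring homomorphism
$$\chi:A\otimes_kA\to\mathbb Q,\qquad a\otimes a'\mapsto\chi_0(a)\chi_1(a').$$
As $\chi_i(p)=i$, we have $\chi(\kappa)=1$. Hence $\kappa\neq0$. ∎

**Remark.** The proof of the Kreimer–Takeuchi type theorem [SS, Theorem 3.1] invokes the false clause, but that theorem remains true. Suppose that $\psi$ is bijective, $\beta_0$ is onto, and $C$ is $k$-flat and projective as a right comodule.

Choose a surjection $f:V\to A$ from a free $k$-module. Lift $c\mapsto1\otimes c$ through $\beta_0(f\otimes A)$ to a colinear map $\ell:C\to V\otimes A$. The construction of Section 3 gives a map $P:A\otimes A\to V\otimes A$. Since $V$ is free, $P(x\otimes1)\in(V\otimes A)^{\rm co}=V\otimes B$.

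As before, $\pi(f\otimes A)P=\pi$, so $\beta$ is bijective. The map $x\mapsto P(x\otimes1)$ is a $B$-linear section of $V\otimes B\to A$, so $A$ is a projective right $B$-module. The left-hand version follows by symmetry, as in [SS].
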